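# Design of low-energy transfers in cislunar space using families of resonant orbits

Claude

*Autonomous unpublished manuscript*

## Abstract

Lobe dynamics transports a spacecraft at a fixed Jacobi constant, and the arcs that change this constant account for much of the avoidable cost of a lobe-based transfer. This study determines the cost of such a change along a family of nondegenerate periodic orbits in the circular restricted three-body problem (CR3BP). With free flight time, the optimal cost near a family with monotone $C_J$ is $\int |dC_J|/(2v_{\max})$, where $v_{\max}$ is the largest speed on each orbit.

The formula is applied to the transfer from a 167 km Earth orbit to a 100 km lunar orbit. For all but finitely many mass ratios near the Earth–Moon value, every transfer with a conventional departure impulse can be made more than 38 m/s cheaper. The lowest published CR3BP cost known to the author, 3824 m/s, thereby falls to 3786 m/s. This bound concerns fuel alone: the transfer is astronomically long and passes close to the Earth's surface.

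**Highlights**

- The optimal cost of following a family of periodic orbits is derived.
- Orbit families give the graph of lobe dynamics edges between Jacobi constants.
- The upper bound on the cost of the Earth–Moon transfer in the CR3BP is lowered.

## 1. Introduction

The transfer from a low Earth orbit (LEO) of altitude 167 km to a low lunar orbit (LLO) of altitude 100 km is a standard test of low-energy design. Sweetser [2] estimated its minimum cost as 3726 m/s from the Jacobi integral. In the CR3BP, Pernicka et al. [3] obtained 3824 m/s, and Mengali and Quarta [4] obtained 3861 m/s with two impulses. Exterior transfers in the bicircular restricted four-body problem (BCR4BP) use the Sun and are cheaper still [5–7].

Geometrical methods build transfers from invariant manifolds [8,9]. Hiraiwa et al. [1] joined lobe sequences of several resonant orbits through a weighted graph and obtained 4274.7 m/s in the CR3BP. Reoptimization in the BCR4BP gave 3832.6 m/s. All their lobes lie at $C_J=3.16$, and entering the first one costs 398.9 m/s in addition to the departure impulse. They left the design of arcs between different Jacobi constants as an open problem.

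Several earlier ideas bear on this problem. The $V_\infty$-leveraging technique combines small apsidal impulses with resonant flybys [10]. Merrill et al. [11] studied forced periodic trajectories, and Down [12] numerically optimized many-revolution transfers within an orbit family. These studies do not give the limiting cost of following a family.

This study derives that cost (Theorem 1). The lower bound uses Sweetser's inequality. The upper bound uses the linear algebra behind Poincaré's remark that, at a nondegenerate periodic orbit, the gradient of any first integral is parallel to that of the Hamiltonian [13]. Theorem 2 evaluates the cost for interior resonances at small mass ratio. Theorem 3 works at Earth–Moon parameters and improves the LEO-to-LLO transfer. All results are analytical, and no trajectory is integrated numerically.

## 2. Preliminaries

### 2.1. Circular restricted three-body problem

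The units and the pseudo-potential $U$ are those of Ref. [1]. Let $k=1-\mu$, and let $(r,\theta)$ be geocentric polar coordinates, with $\theta$ measured from the Earth–Moon line. In nonrotating geocentric axes, the motion is Keplerian with parameter $k$ and perturbing acceleration $\mu\nabla R$, where

$$R=\frac{1}{\sqrt{1-2r\cos\theta+r^2}}-1-r\cos\theta=\sum_{n\ge2}r^nP_n(\cos\theta)\qquad(r<1).\tag{1}$$

The Legendre polynomials satisfy $P_n(\cos\theta)=\sum_{|j|\le n}c_{nj}e^{ij\theta}$, with $c_{nj}\ge0$, $c_{nn}>0$ and $\sum_jc_{nj}=1$. Since $\nabla R$ vanishes at the Earth and the Hessian has norm at most $2(1-r)^{-3}$, one has $|\nabla R|\le(1-r)^{-2}-1$.

Let $v$ be the speed in the rotating frame, $a$ the osculating semi-major axis, and $G$ the geocentric angular momentum. The Jacobi constant is

$$C_J=2U-v^2=3\mu+\frac ka+2G+2\mu R.\tag{2}$$

### 2.2. Transfer cost

**Definition 1 (Transfer).** A transfer is a finite chain of coasting arcs and impulses that stays outside the Earth and the Moon. Its cost is the sum of the impulse magnitudes. The flight time and the departure point on the LEO are free.

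An impulse that changes the speed from $v_-$ to $v_+$ satisfies Sweetser's inequality

$$|\Delta\boldsymbol V|\ge|v_+-v_-|=\frac{|\Delta C_J|}{v_++v_-}.\tag{3}$$

**Lemma 1 (Small corrections).** Fix a compact set of states outside both bodies and a sufficiently short duration $\tau_0$. Take a coasting arc of duration $\tau_0$ in this set, and displace its end states by at most a small $\eta$. Then a two-impulse transfer joins the displaced states. Its cost and its distance from the arc are $O(\eta)$, uniformly in the arc.

*Proof.* The derivative of the final position with respect to the initial velocity is $\tau_0I+O(\tau_0^2)$, which is invertible. The implicit function theorem gives a first impulse that attains the final position. The second impulse matches the velocity. ∎

Similarly, a path flown with a smooth thrust $\boldsymbol u(t)$ can be replaced by transfers whose cost tends to $\int|\boldsymbol u|\,dt$. Indeed, if its positions at times $jh$ are joined by coasting arcs, the impulse at time $jh$ is $h\boldsymbol u(jh)+O(h^2)$.

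## 3. Families of periodic orbits

### 3.1. Cost of following a family

**Definition 2 (Nondegenerate orbit).** A periodic orbit is nondegenerate if its linearized return map at fixed $C_J$ has no eigenvalue 1. In the planar problem this means $D:=4-\operatorname{tr}\Phi\ne0$, where $\Phi$ is the monodromy matrix.

**Definition 3 ($\eta$-close transfer).** A transfer is $\eta$-close to a family if it stays within $\eta$ of the family in phase space and no impulse exceeds $\eta$.

**Theorem 1.** Let $\gamma_\lambda$, $0\le\lambda\le1$, be a smooth family of periodic orbits of the planar or spatial CR3BP, lying outside both bodies. Assume that only finitely many are degenerate. With $C(\lambda)$ the Jacobi constant and $v_{\max}(\lambda)$ the largest speed on $\gamma_\lambda$, set

$$\mathcal I=\int_0^1\frac{|C'(\lambda)|}{2v_{\max}(\lambda)}\,d\lambda.\tag{4}$$

(a) For every $\eta>0$, any state on $\gamma_0$ is joined to any state on $\gamma_1$ by an $\eta$-close transfer of cost at most $\mathcal I+\eta$.

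(b) If $C$ is strictly monotone, every such $\eta$-close transfer costs at least $\mathcal I-o(1)$ as $\eta\to0$.

(c) If no orbit is degenerate and $v_{\max}$ is attained along a smooth curve of states, the cost $\mathcal I+O(1/N)$ is achieved in $N+O(1)$ periods.

*Proof.* Consider first a closed interval of nondegenerate orbits. Choose a smooth curve of states $\boldsymbol x(\lambda)\in\gamma_\lambda$ with speed $v(\lambda)>0$. At $\boldsymbol x(\lambda)$, let $T$ be the period, $\Phi$ the monodromy matrix, $\boldsymbol f$ the vector field, and $\boldsymbol b$ the unit impulse along the velocity.

Since $dC_J(\boldsymbol b)=-2v$, the choice $\alpha=-C'/(2v)$ puts $\boldsymbol x'-\alpha\boldsymbol b$ in $\ker dC_J$. The map induced by $\Phi$ on $\ker dC_J/\langle\boldsymbol f\rangle$ is the linearized return map. Nondegeneracy therefore gives smooth $\boldsymbol y(\lambda)$ and $\tau(\lambda)$ with

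$$(\Phi-I)\boldsymbol y+\tau\boldsymbol f+\alpha\boldsymbol b=\boldsymbol x'.\tag{5}$$

Put $\boldsymbol x_h(\lambda)=\boldsymbol x(\lambda)+h\boldsymbol y(\lambda)$. Start at this state, coast for the time $T+h\tau$, and apply the impulse $h\alpha\boldsymbol b$. By Eq. (5), the resulting state is

$$\boldsymbol x+h(\Phi\boldsymbol y+\tau\boldsymbol f+\alpha\boldsymbol b)+O(h^2)=\boldsymbol x_h(\lambda+h)+O(h^2).$$

Lemma 1 removes the error at cost $O(h^2)$. It also joins the two end orbits to the curve $\boldsymbol x_h$ at cost $O(h)$. Crossing the interval in $N$ equal steps thus costs $\int|C'|/(2v)\,d\lambda+O(1/N)$, which proves (c).

For (a), remove short intervals around the degenerate parameters. By Lemma 1, they can be crossed at a cost proportional to their total length. Divide the remainder into finitely many intervals, on each of which $\boldsymbol x(\lambda)$ can be chosen with $v$ as close to $v_{\max}$ as desired. Coasting along an orbit from one choice to the next is free, and (a) follows.

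For (b), regard $v_{\max}$ as a continuous function of the Jacobi constant. If an impulse of an $\eta$-close transfer crosses the level $c$, then $v_++v_-\le2v_{\max}(c)+o(1)$, uniformly in $c$. Every level between $C(0)$ and $C(1)$ is crossed by some impulse. Summing Eq. (3) gives (b). ∎

Thus the fuel pays only for the Jacobi constant, at the best rate available on the orbit. The natural dynamics supplies the change of shape, whether the orbit is stable or unstable.

### 3.2. Resonant families

Let $p>q\ge1$ be coprime. Consider prograde Kepler ellipses with $a=(q/p)^{2/3}$ and eccentricity $e$, where $a(1+e)<1$. Start at an apse on the Earth–Moon line. The orbit is symmetric and periodic if the synodic argument of perigee $g_d$ changes by $-q\pi$ while the mean anomaly $l_d$ advances by $p\pi$.

At $\mu=0$ this change is $-p\pi a^{3/2}$, whose derivative in $a$ is nonzero. The orbits therefore continue to a family $\gamma_e$, analytic in $(e,\mu)$, for small $\mu$ and $e$ in any compact interval of positive admissible values [14].

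The next lemma is in the spirit of Viswanath's analysis of resonant multipliers [15]. A proof is included for completeness.

**Lemma 2.** For each sufficiently small $e>0$, one has $D(e,\mu)=\mu D_1(e)+O(\mu^2)$ with $D_1(e)\ne0$.

*Proof.* Measure time from perigee passage, let $f$ be the true anomaly, and define along the Kepler ellipse

$$W(g)=\int_0^{2\pi q}R(r,\,g+f-t)\,dt.$$

At fixed $C_J$, the $p$-th perigee return map is

$$g_d\mapsto g_d-2\pi pL^3+O(\mu),\qquad G\mapsto G+O(\mu),$$

where $L=\sqrt a$ and $dL/dG=L^3$ by Eq. (2). At resonance, the increment of $G$ is $\mu W'(g_d)+O(\mu^2)$. Taking the determinant of the identity minus the Jacobian gives $D_1=6\pi pL^5W''(g_d)$. For a symmetric orbit, $pg_d\in\pi\mathbb Z$.

Since $t=(q/p)l_d$, only the harmonics $e^{ijpg}$ occur in $W$. The coefficient of $e^{ipg}$ is

$$2\pi q\sum_{n\ge p}c_{np}a^n\left\langle(r/a)^ne^{i(pf-ql_d)}\right\rangle,$$

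where the bracket is the mean over $l_d$. Put $z=e^{iE}$, with $E$ the eccentric anomaly, and $\beta=e/(1+\sqrt{1-e^2})$. The bracket is the constant term in $z$ of

$$(1+\beta^2)^{-n-1}z^{p-q}(1-\beta z)^{n+1-p}(1-\beta/z)^{n+1+p}\exp\left[\tfrac{qe}{2}(z-1/z)\right].$$

Its leading term in $e$ is

$$\left(-\frac e2\right)^{p-q}\sum_{m=0}^{p-q}\binom{n+p+1}{p-q-m}\frac{q^m}{m!}.$$

This term has the same sign for every $n$, and $c_{np}\ge0$ with $c_{pp}>0$, so no cancellation occurs. The same formula shows that the $j$-th harmonic is $O(e^{|j|(p-q)})$. As $W$ is analytic in $(e,g)$ near $e=0$,

$$W''(g)=\kappa\,e^{p-q}\cos pg+O(e^{p-q+1}),\qquad\kappa\ne0.$$

The claim follows because $\cos pg_d=\pm1$. ∎

## 4. Trajectory design based on orbit families

### 4.1. Overview of the design method

The graph of Ref. [1] is enlarged by adding periodic orbits, at any Jacobi constant, as nodes. Two kinds of edges are added.

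- A **family edge** joins two orbits of one family and has the weight $\mathcal I$ of Eq. (4).
- A **heteroclinic edge** follows a connection between two orbits and has weight zero, as in Refs. [8,9]. Lemma 1 joins and leaves the connection at arbitrarily small cost.

By Theorem 1, the weight of any path is approached arbitrarily closely by actual transfers. The original edges are retained, so the optimum cannot increase.

### 4.2. Test problem: entering a resonant orbit

A spacecraft can enter a resonant family at the member whose perigee touches the LEO, and then follow the family toward lower eccentricity.

**Theorem 2.** Let $a=(q/p)^{2/3}$ and $0<e_1<e_0<1$ with $a(1+e_0)<1$. Assume that the corresponding Kepler orbits stay outside both bodies. For all sufficiently small $\mu>0$, Theorem 1(a,b) applies to the family $\gamma_e$, $e_1\le e\le e_0$, and

$$\lim_{\mu\to0}\mathcal I=\int\frac{dG}{V_p-r_p}=\int_{e_1}^{e_0}\frac{a\,e\,de}{1+e-a^{3/2}(1-e)\sqrt{1-e^2}},\tag{6}$$

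where $r_p$ and $V_p$ are the perigee radius and the inertial perigee speed.

*Proof.* Extend the family down to a small eccentricity at which Lemma 2 applies. For small $\mu>0$, the analytic function $D(\cdot,\mu)$ is nonzero there, so it has finitely many zeros on $[e_1,e_0]$.

As $\mu\to0$, the family converges in $C^1$ to the Kepler family. On the latter, $dC_J=2\,dG$, which is nonzero. The largest speed is $V_p-r_p$, because $r^2+2/r$ decreases for $r<1$. Substituting $G^2=a(1-e^2)$ and $V_p=(1+e)/G$ gives Eq. (6). ∎

Raising the perigee by an apogee impulse costs $dG/r_a$, where $r_a<1$ is the apogee radius. Equation (6) replaces $r_a$ by $V_p-r_p$, which is much larger on an eccentric orbit.

The following is an estimate, not a theorem at the Earth–Moon mass ratio. Evaluate the Keplerian formulas with $k=0.98785$ for the 7:2 resonance of Ref. [1]. Then $a=0.4320$, the family touches the LEO at $e_0=0.961$, and it reaches $C_J=3.16$ at $e_1=0.768$. The departure impulse grows by 23 m/s, and following the family costs about 40 m/s. The sum, 63 m/s, compares with the entry impulse of 398.9 m/s in Ref. [1].

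If the true family behaves accordingly and ballistic connections lead from it to the LLO, the total is about $3102+63+637=3802$ m/s. These two conditions are not verified here. The next section uses neither.

## 5. Application to Earth–Moon transfer in the CR3BP

Theorem 1 can also lower a perigee. This section lowers it from the LEO almost for free, so that the main departure impulse is applied at a higher speed.

### 5.1. A resonant family near the LEO

**Lemma 3.** Let $p\in\{445,446,447\}$, $0\le\mu\le0.0122$ and $\delta=(k/p^2)^{1/3}$. There is a real-analytic function $s(e,\mu)$, defined for $0\le e\le0.032$, with

$$|s|\le0.0024,\qquad|\partial_es|\le0.017,\tag{7}$$

that has the following property. The orbit $\gamma_e$ starting at $\theta=0$ at perigee, with osculating eccentricity $e$ and semi-major axis $\delta(1+s)^{2/3}$, is periodic and closes when $\theta$ has advanced by $2(p-1)\pi$. For all but finitely many $\mu$, only finitely many $\gamma_e$ are degenerate.

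*Proof.* **Step 1: Equations.** Scale lengths by $\delta\le0.0172$ and velocities by $p\delta$, keeping $t$ for the original time. The Kepler parameter becomes 1 and the perturbing function becomes $\varepsilon\tilde R$, where

$$\varepsilon=\mu/p^2,\qquad\tilde R=\sum_{n\ge2}\delta^{n-2}r^nP_n(\cos\theta).$$

Let $X=G^2/r-1$, let $Y$ be $G$ times the radial velocity, and put $\zeta_\pm=X\pm iY$. With the inertial longitude $\varphi=\theta+t$ as independent variable,

$$\zeta_\pm'=\pm i\zeta_\pm+u_\pm,\qquad(\ln G)'=\frac{\varepsilon r\tilde R_\theta}{1+X},\qquad pt'=\frac{G^3}{(1+X)^2},\tag{8}$$

$$u_\pm=\varepsilon r^2\left[\left(2\pm\frac{iY}{1+X}\right)\frac{\tilde R_\theta}{r}\pm i\tilde R_r\right].$$

The semi-major axis is $a=G^2/(1-\zeta_+\zeta_-)$, and $1/a+2G/p+2\varepsilon\tilde R$ is conserved. At $\varphi=0$, take $t=0$, $\zeta_\pm=e$ and $a=a_0:=(1+s)^{2/3}$.

**Step 2: Estimates.** Allow complex values

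$$|e|\le0.15,\qquad|s|\le0.005,\qquad|\operatorname{Re}\varphi|\le p\pi+1,\qquad|\operatorname{Im}\varphi|\le0.03.$$

Integrate along the real axis and then vertically. The path length $\Lambda$ satisfies $\varepsilon\Lambda\le8.62\times10^{-5}$. Assume provisionally that

$$|\zeta_\pm|\le0.156,\qquad|G^2-1|\le0.03,\qquad|\operatorname{Im}\theta|\le0.05.\tag{9}$$

Then $|1+X|\ge0.844$, $|r|\le1.221$ and $|G^3-1|\le0.046$.

The expansion of $P_n$ bounds $|P_n|$ by $e^{0.05n}$ and $|\partial_\theta P_n|$ by $ne^{0.05n}$. Since $\delta|r|e^{0.05}\le0.0221$, the terms with $n\ge3$ contribute at most $0.077|r|$ to each of $|\tilde R_\theta/r|$ and $|\tilde R_r|$. Adding the term with $P_2=\frac14+\frac34\cos2\theta$ gives

$$|\tilde R_\theta/r|\le1.59|r|,\qquad|\tilde R_r|\le2.09|r|,\qquad|\tilde R|\le1.6.$$

Hence $|u_\pm|\le10.2\varepsilon$ and $|(\ln G)'|\le3.5\varepsilon$. Integration and the conserved quantity give

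$$|\zeta_\pm-e\exp(\pm i\varphi)|\le10.6\,\varepsilon\Lambda\le9.2\times10^{-4},\tag{10}$$

$$|\ln(G/G(0))|\le3.1\times10^{-4},\qquad|1/a-1/a_0|\le2\times10^{-6}.\tag{11}$$

To estimate $t$, expand $(1+X)^{-2}$ in powers of $\zeta_\pm$. The monomials with equal exponents sum to the Keplerian mean $(1-\zeta_+\zeta_-)^{-3/2}$. Divide every other monomial $\zeta_+^m\zeta_-^n$ by $i(m-n)$, and call the resulting sum $\chi$. It vanishes when $\zeta_+=\zeta_-$, and comparison with the original series gives

$$|\chi|\le0.844^{-2}-1\le0.404,\qquad|\partial_+\chi|+|\partial_-\chi|\le2(0.844)^{-3}\le3.33.$$

Equation (8) becomes

$$pt'=a^{3/2}+(G^3\chi)'-G^3\left[3\chi(\ln G)'+u_+\partial_+\chi+u_-\partial_-\chi\right].$$

After integration, the first term differs from $(1+s)\varphi$ by at most 0.006. The other two terms are at most 0.423 and 0.004. Therefore

$$\left|t-\frac{(1+s)\varphi}{p}\right|\le10^{-3},\qquad|pt'-1|\le0.47,\tag{12}$$

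where the second bound follows directly from Eq. (8). Equations (10)–(12) imply Eq. (9) with strict inequalities. By continuation, the solution is holomorphic and satisfies all these bounds on the whole domain.

**Step 3: Periodicity.** The condition $\theta=(p-1)\pi$ reads $\varphi=p\pi+\psi$ with $\psi=t(p\pi+\psi)-\pi$. By Eq. (12), this is a contraction on $|\psi|\le0.03$, and its solution satisfies $|\sin\psi-\pi s|\le1.05\times10^{-3}$. The function $F=(-1)^pY(p\pi+\psi)$ then obeys

$$|F-\pi se|\le1.08\times10^{-3}.\tag{13}$$

A real zero of $F$ gives a second perpendicular crossing of the Earth–Moon line, and hence a periodic orbit.

The nearly circular orbits must be divided out of $F$. The condition $\theta=\pi$ reads $\varphi=\pi+\psi_1$ with $\psi_1=t(\pi+\psi_1)$, again a contraction. Here $\Lambda\le3.2$, so Eq. (12) gives $|\psi_1|\le0.011$ and $|\sin\psi_1|\ge1.6/p$. By Eq. (10),

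$$\left|\frac{Y(\pi+\psi_1)}{\sin\psi_1}+e\right|\le\frac{34\,\varepsilon p}{1.6}\le6\times10^{-4}.$$

Rouché's theorem gives a unique simple zero $e=e_c(s)$, holomorphic in $s$, with $|e_c|\le6\times10^{-4}$. For real $s$ this zero is real. Its orbit is symmetric about both $\theta=0$ and $\theta=\pi$, so $Y$ vanishes at every multiple of $\pi$. Thus $F(e_c(s),s)=0$ for real $s$, and for complex $s$ by analyticity.

It follows that $H=F/(e-e_c)$ is holomorphic. Equation (13) on $|e|=0.15$ and the maximum principle give

$$|H-\pi s|\le\frac{1.08\times10^{-3}+0.005\pi\cdot6\times10^{-4}}{0.1494}\le7.3\times10^{-3}$$

throughout the domain. Rouché's theorem on $|s|=0.005$ now gives a unique simple zero $s(e,\mu)$, with $|s|\le0.0024$ for $|e|\le0.15$. It is analytic in $(e,\mu)$ and real for real $e$. For $|e|\le0.032$, the Schwarz–Pick lemma gives

$$|\partial_es|\le\frac{0.0024\cdot0.15}{0.15^2-0.032^2}<0.017.$$

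**Step 4: Nondegeneracy.** For small $\mu$ and fixed $e>0$, this is the $p$:1 family of Section 3.2. By Lemma 2, there is an $e^\sharp\in(0,0.032)$ for which the analytic function $D(e^\sharp,\cdot)$ is not identically zero. It therefore has finitely many zeros in $[0,0.0122]$. For every other $\mu$, the analytic function $D(\cdot,\mu)$ has finitely many zeros in $[0,0.032]$. ∎

### 5.2. Earth–Moon transfer design

Let the LEO be prograde with radius $r_E\in[0.01700,0.01703]$, and let the Earth's radius be at most $0.9745\,r_E$. Both conditions hold for an altitude of 167 km, an Earth radius from 6371 to 6378 km, and a distance unit of 384,400 km. The velocity unit exceeds 1023 m/s.

**Theorem 3.** The following holds for all but finitely many $\mu\in[0.0121,0.0122]$. Suppose that a planar transfer leaves the LEO with an impulse that lies within $30^\circ$ of the orbital velocity and raises the osculating apogee to at least $17r_E$. Then another transfer from the LEO reaches the same final state at a cost lower by at least $0.0375$, which is more than 38 m/s.

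*Proof.* Radii are measured in units of $r_E$, and inertial speeds and costs in units of $v_c=\sqrt{k/r_E}\ge7.616$, unless stated otherwise. Put $\sigma=0.9755$. The ellipses with apogee 17 and perigees 1 and $\sigma$ have the perigee speeds

$$V_2=\sqrt{17/9}=1.374368\ldots,\qquad V_\sigma=\sqrt{\frac{34}{\sigma(17+\sigma)}}=1.392468\ldots$$

**Step 1: The part to be replaced.** Split the given first impulse at a point where the osculating apogee equals 17. The transverse and radial velocities $(G,w)$ there satisfy

$$w^2=\frac{32}{17}-\frac{288}{289}G^2,$$

so $G\le V_2$. The angle condition gives $G\ge1$ and $w^2\le(G-1)^2/3$. This forces $G\ge\sigma V_\sigma$, since otherwise $w^2>0.0436$ and $(G-1)^2/3<0.0429$. The osculating perigee is therefore at least $\sigma$.

The first part of the impulse has squared magnitude $49/17+G^2/289-2G$, which decreases with $G$. Its cost is thus at least $V_2-1$. It remains to reach the same intermediate state more cheaply.

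**Step 2: The last revolution.** Construct a Keplerian path that ends at this state. It rises from perigee $\sigma$ to apogee 17, receives a transverse impulse there, and returns on the osculating ellipse of Step 1. The apogee impulse is at most

$$(V_2-\sigma V_\sigma)/17\le9.43\times10^{-4}.$$

The path is flown by cancelling $\mu\nabla R$ with thrust, which Section 2.2 converts into impulses. In the original units, $r\le0.28951$, so convexity of $(1-r)^{-2}-1$ gives $|\nabla R|\le3.39\,r$.

On a half ellipse, $\int r\,dt=\pi a^{5/2}(1+e^2/2)/\sqrt k$. Here $a\le0.15327$ and $e\le0.8915$. The two halves, together with a possible short arc after perigee, give $\int r\,dt\le0.0815$. The cancellation therefore costs at most

$$0.0122\cdot3.39\cdot0.0815/7.616\le4.43\times10^{-4}.$$

The path starts at a definite point of the rotating frame, with radius $\sigma$ and angle $\theta_*\in[-\pi,\pi]$.

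**Step 3: Reaching that point.** Choose $p$ with $\delta/r_E\in[1.002,1.004]$. Such a $p$ exists because consecutive values of $\delta$ differ by less than 0.16%, and it lies in $\{445,446,447\}$. Exclude the finitely many $\mu$ of Lemma 3.

By Eq. (7), the initial semi-major axis $A(e)$ of $\gamma_e$ satisfies

$$1.0003\le A\le1.00561,\qquad|(\ln A)'|\le0.0114.$$

The initial perigee $x(e)=A(1-e)$ thus satisfies $(\ln x)'\le-0.988$. It equals 1 at some $e_0\in(0,0.0056]$. A tangential impulse $V_1-1$, where $V_1=\sqrt{1+e_0}$, takes the spacecraft from the LEO onto $\gamma_{e_0}$.

Any two points of $\gamma_e$ are joined by an arc of $\varphi$-length at most $p\pi+0.03$. Their osculating eccentricities differ by at most $8.8\times10^{-4}$, because $|u_\pm|\le10.2\varepsilon$. With Eq. (11), their osculating perigees differ by a relative amount of at most $9.2\times10^{-4}$.

Next select one passage of $\gamma_e$ through the direction $\theta_*$. Choose $\theta^*\equiv\theta_*\pmod{2\pi}$ in $[-(p-1)\pi,(p-1)\pi]$ with $|\theta^*+(p-1)\theta_*|\le2\pi$. Equations (7) and (12) give $|t-\theta/(p-1)|\le0.0086$. Hence, at $\theta=\theta^*$, the longitude $\varphi$ is within 0.023 of a multiple of $2\pi$.

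Equation (10) then gives $|Y|\le1.7\times10^{-3}$ at this passage. If $e\ge0.02$, it also gives $X\ge0.019$. In that case the radius $r^*(e)$ of the passage exceeds the osculating perigee by a factor of at most $1+Y^2/(2X)\le1+8\times10^{-5}$. Consequently:

- for $e\le0.02$, all of $\gamma_e$ has radius above 0.979;
- for $e\ge0.02$, all of $\gamma_e$ has radius at least $0.999\,r^*(e)$;
- $r^*(0.032)\le1.00561\cdot0.968\cdot1.0011<\sigma$.

Let $e_*$ be the first value after $e_0$ with $r^*(e_*)=\sigma$. The orbit $\gamma_{e_*}$ passes through the starting point of Step 2. All orbits with $e_0\le e\le e_*$ stay above $0.999\sigma>0.9745$, so they avoid the Earth.

Since $x(e_*)>0.9745$, one has $e_*-e_0\le0.0262$. The total variation of $\ln A$ on this interval is therefore at most $3\times10^{-4}$. In Eq. (2), the term $k/a$ varies by at most $3\times10^{-4}v_c^2$, and the terms $2G$ and $2\mu R$ together by less than $4\times10^{-6}v_c^2$. Also $v_{\max}\ge v_c-r_E\ge0.9977\,v_c$. By Theorem 1(a), following the family costs less than $1.53\times10^{-4}$.

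**Step 4: Total cost.** Let $V_*$ be the inertial speed of $\gamma_{e_*}$ at the selected passage. The vis-viva equation and Eq. (11) give $V_*\le1.028$ and

$$V_*^2\ge V_1^2+2(1/\sigma-1)-3.03\times10^{-4}\ge V_1^2+0.04992.$$

As $V_1^2\le1.0056$, it follows that $V_*-V_1\ge0.02458$. The radial velocity at the passage is at most $1.71\times10^{-3}$. The impulse onto the path of Step 2 therefore costs at most $V_\sigma-V_*+10^{-5}$.

| Maneuver | Upper bound on the cost, in units of $v_c$ |
|---|---|
| Leaving the LEO | $V_1-1$ |
| Following the resonant family | $1.53\times10^{-4}$ |
| Impulse at radius $\sigma$ | $V_\sigma-V_*+10^{-5}$ |
| Impulse at apogee | $9.43\times10^{-4}$ |
| Cancelling the lunar perturbation | $4.43\times10^{-4}$ |

These maneuvers replace a cost of at least $V_2-1$. The saving is at least

$$(V_*-V_1)-(V_\sigma-V_2)-0.00155\ge0.02458-0.01810-0.00155=0.00493.$$

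In the original units this is $0.00493\,v_c>0.03754$, which leaves room for the approximation by impulses. The CR3BP is autonomous, so the rest of the given transfer is flown unchanged. ∎

### 5.3. Comparison of the results with the literature

The table applies Theorem 3 to the cheapest published CR3BP transfer known to the author. The published values are quoted from Ref. [1] and are not recomputed. The last row takes the trajectory of Ref. [3] as given, with a conventional departure as in Theorem 3. That hypothesis requires only a roughly tangential first impulse that reaches an apogee radius of about 111,000 km.

| Reference | Model | Total $\Delta V$ [m/s] | Transfer time [day] |
|---|---|---|---|
| Hiraiwa et al. [1] | CR3BP | 4274.7 | 192 |
| Mengali and Quarta [4] | CR3BP | 3861 | 85 |
| Hiraiwa et al. [1] | BCR4BP | 3832.6 | 193 |
| Pernicka et al. [3] | CR3BP | 3824 | 292 |
| Theorem 3 applied to Ref. [3] | CR3BP | **at most 3786** | astronomically long |

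The theorem does not depend on this particular trajectory. It lowers any cheaper transfer with a conventional departure by the same amount. It also shows that the departure part of Sweetser's estimate is not a lower bound when only impact is forbidden. That estimate evaluates Eq. (3) at the parking altitude, whereas the Jacobi constant can be changed more cheaply below it.

Three limitations should be stated.

1. **Theorem 3 bounds the minimum cost and is not a mission design.** The first-order term of $D$ contains the factor $\delta^p<10^{-780}$, so the family must be followed extremely slowly. The orbit also passes within a few kilometers of the surface, and the model has no atmosphere or oblateness.
2. **The exceptional mass ratios are not identified.** They are finite in number, so an arbitrarily small change of $\mu$ avoids them. By Lemma 1, such a change alters the cost of a given transfer arbitrarily little.
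3. **The Sun-assisted records are not improved.** Exterior BCR4BP transfers, such as that of 3764.2 m/s in Refs. [6,7], remain cheaper in their own model. The present proof requires an autonomous system.

## 6. Conclusions and future work

This paper gives the optimal cost of following a family of nondegenerate periodic orbits with monotone Jacobi constant, and constructs transfers that approach it. The formula supplies the lobe-dynamics graph with edges between different Jacobi constants. It applies to every interior resonance that stays inside the lunar orbit when the mass ratio is small.

At Earth–Moon parameters, apart from finitely many mass ratios, a resonant family near the LEO saves more than 38 m/s on any conventional departure. Applied to the transfer of Pernicka et al., it lowers the upper bound for the LEO-to-LLO problem in the CR3BP from 3824 to 3786 m/s.

Practical use of Theorem 1 requires low-order resonances, for which $D$ is not extremely small. The next step is to compute the 7:2 family and its heteroclinic connections, and so test the estimate of 3802 m/s in Section 4.2. An extension to the BCR4BP would require families of invariant tori in place of periodic orbits.
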